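\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
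\newtheorem{rem}[thm]{Remark}

\title{A short proof of splash formation\\
for the free boundary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that smooth solutions of the 2D free boundary
incompressible Navier-Stokes equations can end in a splash singularity. The
final interface can be any prescribed splash curve.
\end{abstract}

\section{Introduction}

In this paper we give a short proof of a theorem of Castro, C\'ordoba,
Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG2}: the surface of a smooth
2D viscous water wave can touch itself in finite time.

Without viscosity, one obtains such a wave by starting at the splash and
reversing time \cite{CCFGG1,CS1}. With viscosity this is not possible. The
known proofs \cite{CCFGG2,CS2} solve the initial value problem for a family of
nearly touching domains, and control the solutions as the gap closes. We work
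on the splash domain alone, and we solve no initial value problem.

We begin with the equations, the notion of splash, and the statement.

At time $t$ the water fills a bounded region $\Om(t)\subset\R^2$ surrounded by
vacuum. Its boundary is a curve $z(\al,t)$, $\al\in\T=\R/2\pi\Z$, with outer
unit normal $n$. The velocity $u$, the pressure $p$ and the interface satisfy
\begin{equation}\label{NS}
\begin{aligned}
\pa_tu+(u\cdot\nabla)u&=\Delta u-\nabla p,\qquad \dv u=0
   &&\text{in }\Om(t),\\
\bigl(p\,\I-(\nabla u+(\nabla u)^*)\bigr)n&=0&&\text{on }\pa\Om(t),\\
\pa_tz(\al,t)&=u(z(\al,t),t)&&\text{for }\al\in\T.
\end{aligned}
\end{equation}
Here $^*$ is the transpose. A tangential term in the last equation would only
reparametrize the interface, and we take it to be zero. A smooth closed curve
is \emph{chord-arc} if $|z(\al)-z(\al')|$ is bounded below by a positive
multiple of the distance from $\al$ to $\al'$ in $\T$; equivalently, if it is
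simple and $\pa_\al z\ne0$. We write $(a_1,a_2)^\perp=(-a_2,a_1)$. The
following restates \cite[Definition 1.1]{CCFGG2}.

\begin{defi}\label{defsplash}
A smooth curve $z_*:\T\to\R^2=\mathbb C$ with $\pa_\al z_*\neq0$ is a
\emph{splash curve} if:
\begin{enumerate}
\item $z_*(\al_1)=z_*(\al_2)$ for exactly one pair $\al_1\ne\al_2$.
\item It bounds a bounded connected open set $\Om$, the water region, and
$(\pa_\al z_*)^\perp$ points out of the water.
\item For some $c$ outside the closure of $\Om$, a branch $P$ of $\sqrt{z-c}$
maps $\Om$ onto a domain bounded by a smooth chord-arc curve $P(z_*(\al))$.
(At the double point, $P$ takes one value from each side.)
\end{enumerate}
\end{defi}

An example is $z_*(\al)=\exp(\pi e^{-i\al})$, with $c=0$. Indeed, on the disc
$|\zeta|\le\pi$ the map $e^{\zeta}$ identifies only the points $\pm i\pi$, and
$e^{\zeta/2}$ is injective.

Our main result is the following.

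\begin{thm}\label{main}
Let $z_*$ be any splash curve. There are $t_*>0$ and a solution of \eqref{NS}
on $[0,t_*)$ such that:
\begin{enumerate}
\item For $t\in[0,t_*)$ the interface is chord-arc, and $u,p$ are $C^\infty$
in $(x,t)$ up to the boundary.
\item $z$ extends to a $C^\infty$ map on $\T\times[0,t_*]$, and
$z(\cdot,t_*)=z_*$.
\end{enumerate}
\end{thm}

This contains the main theorem of \cite{CCFGG2}. The constructions of
\cite{CCFGG2,CS2} end arbitrarily close to a given splash curve; we do not know
of an earlier viscous construction that reaches it exactly.

Let us describe the strategy. Viscosity prevents us from prescribing the final
\emph{velocity} of the particles. It does not prevent us from prescribing their
final \emph{position}, because the position is an antiderivative of the
velocity, and the constant of integration can be fixed at any time. We
therefore label each particle by its position at the splash. If the two
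colliding particles arrive with outward velocity, then the interface is simple
just before they meet.

Thus we need only one small solution, on a short time interval, with the right
sign at two points. We add a force that vanishes on that interval, and look for
a solution that is \emph{periodic} in time. By Fourier series, the linear
theory reduces to the stationary Stokes problem. The implicit function theorem
then gives the nonlinear solution and, together with the symmetries of the
equations, its smoothness along the boundary and in time. Smoothness in the
remaining direction is read off from the equations.

In this way we avoid local existence theory, fractional Sobolev spaces and
parabolic traces, as well as the stability estimates of \cite{CCFGG2} and the
estimates uniform in the gap of \cite{CS2}. Besides basic facts on Sobolev
spaces and the Laplacian, we quote two classical results about ordinary smooth
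domains: Korn's inequality, and regularity for the stationary Stokes system.
Both are stated in Section \ref{secspaces}.

Section \ref{seceq} writes the equations on the splash domain, and Section
\ref{secspaces} introduces the spaces. Sections \ref{seclin} and \ref{secfix}
solve the linear and the nonlinear problem. Section \ref{secreg} shows that the
solution is $C^\infty$. In Section \ref{secvel} we choose the force and finish
the proof. Other singular interfaces, among them the double splash proposed in
the introduction of \cite{CCFGG2}, are covered by Remark \ref{other}.

We end with the related literature and the origin of our tools. Local existence
for \eqref{NS} goes back to Solonnikov \cite{So} and Beale \cite{Be}. The proof
of the viscous splash by Coutand and Shkoller \cite{CS2} also covers three
dimensions, which we do not treat. Splashes were later found for viscoelastic
fluids \cite{DMS} and for viscous magnetohydrodynamics \cite{HY}, and Giga and
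Gu \cite{GG} included surface tension. Regarding a splash domain as a smooth
manifold is common to \cite{CCFGG1,CS1,GG}, and labels at the splash time are
used for the Euler equations in \cite{CS1}. Also for the Euler equations, Luo
and Yang \cite{LY} couple a prescribed final geometry to a forward transport of
vorticity.

Our linear theory follows Beale \cite{Be}, as does \cite{CCFGG2}, in
transforming in time and splitting off gradients of functions that vanish on
the boundary. Absolutely convergent Fourier series were used for time-periodic
viscous flow by Eiter and Kyed \cite{EK}. Deducing smoothness from symmetries
is the device of Ebin and Marsden \cite{EM} and of Angenent \cite{An}. The
correction of the stream function in Lemma \ref{force} comes from
\cite[Section 7]{CCFGG2}.

\section{Equations: labels on the splash domain}\label{seceq}

We translate time so that the splash occurs at $t=0$. Let $\Om$ be the water
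region of $z_*$. From now on $\Ob$ and $\pa\Om$ denote its closure and its
boundary \emph{with the double point counted twice}, as $x_+$ and $x_-$. The
map $P$ identifies $\Ob$ with the closure of a smooth Jordan domain. Hence the
divergence theorem and the Sobolev and Rellich theorems hold on $\Om$. Since
$P$ is conformal, $\Delta:H^2\cap H^1_0\to L^2$ is an isomorphism; we call its
inverse $\Delta^{-1}$. We make no other use of $P$. The natural map
$\id:\Ob\to\R^2$ identifies $x_+$ with $x_-$ and no other points.

Let $\{a,b\}=\pa_1a\,\pa_2b-\pa_2a\,\pa_1b$. For a map $X:\Ob\to\R^2$ and a
vector field $v$, let $\nabla_Xv=\nabla v\,(\cof\nabla X)^*$. This is the
matrix with rows $(\{v_i,X_2\},\{X_1,v_i\})$. Set
\[
\dv_Xv=\Tr\nabla_Xv=\{v_1,X_2\}+\{X_1,v_2\},\qquad
\sigma_X(v,q)=\nabla_Xv+(\nabla_Xv)^*-q\,\I .
\]
We omit the subscript when $X=\id$. If $\det\nabla X=\{X_1,X_2\}=1$, the chain
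rule gives $\nabla_X(u\circ X)=(\nabla u)\circ X$. The Lagrangian form of
\eqref{NS} is
\begin{equation}\label{lag}
\int_\Om v_t\cdot\phi+\sigma_X(v,q):\nabla_X\phi=0,\qquad \dv_Xv=0,\qquad
X_t=v,\qquad X(\cdot,0)=\id .
\end{equation}
Here and below, an identity containing $\phi$ is required for all vector fields
$\phi\in H^1$, with no boundary condition.

Since $\pa_t\{X_1,X_2\}=\dv_Xv$, solutions of \eqref{lag} have
$\det\nabla X=1$. Suppose that a solution is $C^\infty$ on $\Ob\times[-t_*,0]$,
and that $X(\cdot,t)$ is injective on $\Ob$ for $t<0$. Then $X(\cdot,t)$ is an
area-preserving embedding for these $t$, and we can put
\[
\Om(t)=X(\Om,t),\qquad u=v\circ X^{-1},\qquad p=q\circ X^{-1},\qquad
z(\al,t)=X(z_*(\al),t).
\]
Changing variables in \eqref{lag} and integrating by parts gives \eqref{NS},
including the stress condition. So Theorem \ref{main} follows once we have such
a solution.

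Fix a smooth positive function $\kappa$ on $\T$ with $\kappa(t)=e^t$ for
$|t|\le1$. Let $f\in C^\infty(\Ob\times\T)$ be a vector field that vanishes for
$|t|\le1$; it will be chosen in Section \ref{secvel}. For small $\ep>0$ we look
for $X,w,r$, all $2\pi$-periodic in $t$, such that
\begin{gather}
\int_\Om (w_t+w)\cdot\phi+\sigma_X(w,r):\nabla_X\phi=\int_\Om f\cdot\phi,
\qquad \dv_Xw=0,\label{per}\\
X=\id+\ep\bigl(\kappa W-W|_{t=0}\bigr),\qquad W=(1+\pa_t)^{-1}w.\label{pos}
\end{gather}
The operator $(1+\pa_t)^{-1}$ divides the $k$th Fourier coefficient by $1+ik$.
By \eqref{pos} we have $X(\cdot,0)=\id$, and $X_t=\ep e^tw$ for $|t|\le1$.
Since \eqref{per} is linear in $(w,r)$, it follows that
\begin{equation}\label{back}
X,\qquad v=\ep e^tw,\qquad q=\ep e^tr
\qquad\text{solve \eqref{lag} for }|t|\le1 .
\end{equation}

\section{The spaces and two auxiliary lemmas}\label{secspaces}

\subsection{The spaces $H^m$}

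For an integer $m\ge0$, let $\|\cdot\|_m$ be the norm of $H^m$. We also use
\[
\|a\|_{-1}=\sup\Bigl\{\Bigl|\int_\Om a\phi\Bigr|:\|\phi\|_1\le1\Bigr\},\qquad
\|a\|_{-2}=\sup\Bigl\{\Bigl|\int_\Om a\psi\Bigr|:
\psi\in H^2\cap H^1_0,\ \|\psi\|_2\le1\Bigr\}.
\]
Since $\Delta^{-1}$ is symmetric, $\|\Delta^{-1}g\|_0\le C\|g\|_{-2}$.

The following facts are classical on a bounded domain $D\subset\R^2$ with
smooth embedded boundary.

\begin{itemize}
\item[(K)] \emph{Korn's inequality} \cite[Chapter III]{DL}:
$\|w\|_1\le C(\|w\|_0+\|\nabla w+(\nabla w)^*\|_0)$ for $w\in H^1$.

\item[(S)] \emph{Regularity for the Stokes system with stress boundary
condition} \cite[Section IV.7]{BF}, \cite{ADN}. Let $m\ge0$, $f\in H^m$ and
$F,g\in H^{m+1}$. If $(w,r)\in H^1\times L^2$ satisfies
\[
\int\sigma(w,r):\nabla\phi=\int f\cdot\phi+F:\nabla\phi,\qquad \dv w=g,
\]
then $(w,r)\in H^{m+2}\times H^{m+1}$ and
\[
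\|w\|_{m+2}+\|r\|_{m+1}\le
C_m\bigl(\|f\|_m+\|F\|_{m+1}+\|g\|_{m+1}+\|w\|_1+\|r\|_0\bigr).
\]
\end{itemize}
In (S) the body force is $f-\dv F$ and the boundary stress is $Fn$. The
statement reduces to the case $g=0$ by subtracting a gradient from $w$.

\begin{lemma}\label{transfer}
{\rm(K)} and {\rm(S)} hold on $\Om$.
\end{lemma}

\begin{proof}
Take a finite smooth partition of unity on $\Ob$, so fine that the support of
each member $\eta$ has a neighborhood in $\Ob$ which is the closure of a domain
$D\subset\Om$ as above. Applying (K) to each $\eta w$ and summing gives (K) on
$\Om$. For (S), we test with $\eta\phi$, where $\phi\in H^1(D)$. This shows
that $(\eta w,\eta r)$ solves the same problem on $D$, with data
\[
\eta f+(F-\sigma(w,r))\nabla\eta,\qquad
\eta F+w\otimes\nabla\eta+\nabla\eta\otimes w,\qquad
\eta g+w\cdot\nabla\eta .
\]
The new terms involving the solution are bounded, in the required norms, by
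$C(\|w\|_{m+1}+\|r\|_m)$. We sum over $\eta$ and use induction on $m$.
\end{proof}

\subsection{Space-time norms}

For $a(x,t)=\sum_{k\in\Z}a_k(x)e^{ikt}$, put $\jb k=|1+ik|$ and
\begin{align*}
\|a\|_{\cV}&=\sum_k\bigl(\|a_k\|_3+\jb k\|a_k\|_1+\jb k^2\|a_k\|_{-1}\bigr)
&&\text{(positions and velocities)},\\
\|a\|_{\cA}&=\sum_k\bigl(\|a_k\|_2+\jb k\|a_k\|_0\bigr)
&&\text{(pressures, stresses and forces)},\\
\|a\|_{\cB}&=\|a\|_{\cA}+\sum_k\jb k^2\|a_k\|_{-2}
&&\text{(divergences)}.
\end{align*}
These norms define Banach spaces of real scalar, vector or matrix functions.
Each contains $C^\infty(\Ob\times\T)$ and embeds in $C(\Ob\times\T)$. The
operators $\nabla:\cV\to\cA$ and $\pa_t:\cV\to C(\T;H^1)$ are bounded. The
operators $(1+\pa_t)^{-1}$ and $a\mapsto a|_{t=0}$ are bounded on $\cV$, where
$a|_{t=0}$ is regarded as constant in time. So is multiplication by a smooth
function $\chi(t)$, with norm at most
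$\sum\jb k^2|\chi_k|$ times an absolute constant, hence at most
$C\|\chi\|_{C^4}$.

\begin{lemma}\label{product}
We have $\|ab\|_{\cA}\le C\|a\|_{\cA}\|b\|_{\cA}$ and
$\|\{a,b\}\|_{\cB}\le C\|a\|_{\cV}\|b\|_{\cV}$.
\end{lemma}

\begin{proof}
The norms are sums over $k$, so it suffices to consider two single modes
$a(x)e^{ijt}$ and $b(x)e^{ikt}$. By symmetry we may assume $|j|\ge|k|$, so that
$\jb{j+k}\le2\jb j$. Recall that $\|ab\|_m\le C\|a\|_m\|b\|_2$ for $m=0,1,2$.
The cases $m=0,2$ give the first inequality, and with it the bound for
$\{a,b\}$ in $\cA$. For $\psi\in H^2\cap H^1_0$, integration by parts and the
case $m=1$ give
\[
\Bigl|\int_\Om\{a,b\}\psi\Bigr|=\Bigl|\int_\Om a\{b,\psi\}\Bigr|
\le C\|a\|_{-1}\|b\|_3\|\psi\|_2 .
\]
Hence $\jb{j+k}^2\|\{a,b\}\|_{-2}\le C\jb j^2\|a\|_{-1}\|b\|_3$.
\end{proof}

\section{Solving the linear periodic problem}\label{seclin}

\begin{thm}\label{linear}
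For $f,F\in\cA$ and $g\in\cB$, the system
\begin{equation}\label{lin}
\int_\Om(w_t+w)\cdot\phi+\sigma(w,r):\nabla\phi
=\int_\Om f\cdot\phi+F:\nabla\phi,\qquad \dv w=g
\end{equation}
has a unique solution $(w,r)=S(f,F,g)\in\cV\times\cA$, and the linear operator
$S$ is bounded.
\end{thm}

\begin{proof}
Fix $k$, put $\la=1+ik$, and omit the index $k$ from the Fourier coefficients.
We have to solve
\begin{equation}\label{mode}
\int_\Om\la w\cdot\phi+\sigma(w,r):\nabla\phi
=\int_\Om f\cdot\phi+F:\nabla\phi,\qquad \dv w=g .
\end{equation}
We claim that for $f,F,g\in L^2$ there is a unique solution in $H^1\times L^2$,
and that
\begin{equation}\label{low}
\|w\|_1+\|r\|_0+|\la|\,\|w\|_{-1}
\le C\bigl(\|f\|_0+\|F\|_0+\|g\|_0+|\la|\,\|g\|_{-2}\bigr).
\end{equation}
All constants in this proof are independent of $k$.

Suppose first that $g=0$. For divergence-free $\phi$ the pressure drops out of
\eqref{mode}. For $\phi=\bar w$ the left side has real part
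$\|w\|_0^2+\frac12\|\nabla w+(\nabla w)^*\|_0^2$. So (K) and the Lax-Milgram
theorem give a unique divergence-free $w\in H^1$ that satisfies \eqref{mode}
for all divergence-free $\phi$, and $\|w\|_1\le C(\|f\|_0+\|F\|_0)$.

A general $\phi$ is the sum of a divergence-free field and $\nabla\psi$, where
$\psi=\Delta^{-1}\dv\phi$. Since $\int_\Om w\cdot\nabla\psi=0$, what remains of
\eqref{mode} is
\[
\int_\Om r\,\Delta\psi
=\int_\Om\bigl(\nabla w+(\nabla w)^*-F\bigr):\nabla^2\psi-f\cdot\nabla\psi
\qquad\text{for all }\psi\in H^2\cap H^1_0 .
\]
This identity does not contain $\la$. As $\Delta\psi$ ranges over $L^2$, it
determines a unique $r\in L^2$, and $\|r\|_0\le C(\|f\|_0+\|F\|_0)$.

For general $g$, let $\theta=\Delta^{-1}g$. Since $\theta$ vanishes on
$\pa\Om$, we have $\int_\Om\nabla\theta\cdot\phi+\theta\dv\phi=0$. So $(w,r)$
solves \eqref{mode} if and only if $(w-\nabla\theta,\,r+\la\theta)$ solves it
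with data $(f,\,F-2\nabla^2\theta,\,0)$. Using $\|\theta\|_2\le C\|g\|_0$ and
$\|\theta\|_0\le C\|g\|_{-2}$, we bound the first two terms in \eqref{low}.
Equation \eqref{mode} itself then bounds the third. This proves the claim.

Now apply (S) with $m=1$ and force $f-\la w$:
\[
\|w\|_3+\|r\|_2
\le C\bigl(\|f\|_1+\|F\|_2+\|g\|_2+|\la|\,\|w\|_1+\|r\|_0\bigr).
\]
Combine this with \eqref{low} multiplied by $|\la|=\jb k$, and sum over $k$.
We obtain
\[
\|w\|_{\cV}+\|r\|_{\cA}\le C\bigl(\|f\|_{\cA}+\|F\|_{\cA}+\|g\|_{\cB}\bigr).
\]
By uniqueness, real data give a real solution.
\end{proof}

\section{The fixed point}\label{secfix}

\begin{lemma}\label{frozen}
For $X$ in an open ball around $\id$ in $\cV$ and any $f\in\cA$, the system
\eqref{per} has a unique solution $(w[X,f],r[X,f])\in\cV\times\cA$. It is a
$C^\infty$ function of $(X,f)$.
\end{lemma}

\begin{proof}
The system \eqref{per} is \eqref{lin} with
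\[
F=\sigma(w,r)-\sigma_X(w,r)\cof\nabla X,\qquad g=\dv w-\dv_Xw .
\]
So it reads $(I-N_X)(w,r)=S(f,0,0)$, where $N_X(w,r)=S(0,F,g)$. Note that $g$
is a sum of brackets. By Lemma \ref{product} and Theorem \ref{linear},
$X\mapsto N_X$ is a continuous polynomial map from $\cV$ to the bounded linear
operators on $\cV\times\cA$. Moreover $N_{\id}=0$. Hence $(I-N_X)^{-1}$ exists
and is smooth in $X$ near $\id$.
\end{proof}

We write $W[X,f]=(1+\pa_t)^{-1}w[X,f]$, and fix $f$ as in Section \ref{seceq}.

\begin{proposition}\label{exist}
For small $\ep>0$, the system \eqref{per}--\eqref{pos} has a solution
$(X,w,r)\in\cV\times\cV\times\cA$. As $\ep\to0$, we have $X\to\id$ and
$w\to w[\id,f]$ in $\cV$.
\end{proposition}

\begin{proof}
We must solve
\[
X-\id-\ep\bigl(\kappa W[X,f]-W[X,f]\big|_{t=0}\bigr)=0 .
\]
The left side is a smooth function of $(\ep,X)$ with values in $\cV$. At
$(0,\id)$ it vanishes, and its derivative in $X$ is the identity. The implicit
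function theorem applies.
\end{proof}

\section{Smoothness of the solution}\label{secreg}

\begin{proposition}\label{smooth}
For small $\ep>0$, the solution $(X,v,q)$ of \eqref{lag} given by Proposition
\ref{exist} and \eqref{back} is $C^\infty$ on $\Ob\times[-1,1]$.
\end{proposition}

\begin{proof}
Fix $x_0\in\Ob$. Choose $\Psi\in C^\infty(\Ob)$ with $\Psi=0$ on $\pa\Om$ and
$\nabla\Psi(x_0)\ne0$. The field $-\nabla^\perp\Psi$ is divergence-free and
tangent to $\pa\Om$. So its flow $\rho_s$ consists of diffeomorphisms of $\Ob$
that preserve areas and brackets.

\medskip
\noindent\underline{Step 1: derivatives in time and along the flow.}
Write $a^{s,h}(x,t)=a(\rho_s(x),t+h)$. Composition with $\rho_s$ is strongly
continuous in $s$ on each $H^m$. For $|s|\le1$ it is uniformly bounded on
$H^m$ and, by duality, for the norm $\|\cdot\|_{-1}$. Thus $a\mapsto a^{s,h}$
preserves $\cV$ and $\cA$, and $(s,h)\mapsto X^{s,h}\in\cV$ is continuous by
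dominated convergence.

The system \eqref{per} is built from brackets and the area element, so it is
invariant under this substitution. By uniqueness in Lemma \ref{frozen}, for
small $(s,h)$,
\[
w^{s,h}=w[X^{s,h},f^{s,h}],\qquad r^{s,h}=r[X^{s,h},f^{s,h}] .
\]
Therefore \eqref{pos} gives
\begin{equation}\label{shift}
X^{s,h}=\id\circ\rho_s+\ep\,\kappa(\cdot+h)\,W[X^{s,h},f^{s,h}]
-\ep\,W[X^{s,0},f^{s,0}]\big|_{t=0}.
\end{equation}
Here $\id\circ\rho_s\in\cV$, $\kappa(\cdot+h)\in C^4(\T)$ and $f^{s,h}\in\cA$
depend smoothly on $(s,h)$.

For $h=0$, \eqref{shift} is an equation for $X^{s,0}$ with the smooth parameter
$s$. Its linearization at $s=0$ is $I+O(\ep)$ and does not involve $\Psi$, so
it is invertible for small $\ep$, independently of $x_0$. By the implicit
function theorem, the continuous family of solutions $s\mapsto X^{s,0}$ is
smooth near $s=0$. The last term of \eqref{shift} is now a known smooth
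function of $s$. The same argument, applied to \eqref{shift} as an equation for
$X^{s,h}$, shows that
\begin{equation}\label{orbit}
(s,h)\mapsto(X^{s,h},r^{s,h})\in\cV\times\cA
\quad\text{is $C^\infty$ near }(0,0).
\end{equation}

\medskip
\noindent\underline{Step 2: the remaining direction.}
Near $x_0$ take coordinates $(y_1,y_2)$, where $y_2=\Psi$ and $y_1$ is the flow
time from a transversal through $x_0$. Then $\rho_s$ is the translation in
$y_1$. Also $\{y_1,y_2\}=1$, so brackets and the area element keep their form.
For the rest of the proof, $\pa_1,\pa_2$ refer to $y$.

Let $Q$ be a small closed coordinate rectangle that is a neighborhood of $x_0$
in $\Ob$. Let $\cC^m$ be the set of functions on $Q\times[-1,1]$ whose
distributional derivatives $\pa_t^i\pa_1^j\pa_2^l$ are continuous up to the
boundary, for all $i,j\ge0$ and all $l\le m$. This is an algebra. It is closed
under $\pa_t$, $\pa_1$, $\int_0^t$, and division by nonvanishing elements. If a
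function and its $\pa_2$ derivative lie in $\cC^m$, then it lies in
$\cC^{m+1}$.

Put $a=\pa_1X$ and $b=\pa_2X$. By \eqref{orbit}, $X,a,b,q\in\cC^0$. We assume
that they lie in $\cC^m$ and show that they lie in $\cC^{m+1}$.

The stress $\sigma=\sigma_X(v,q)$ is a polynomial in $a,b,a_t,b_t,q$, so it
lies in $\cC^m$. The columns of $\cof\nabla X$ are $-b^\perp$ and $a^\perp$.
Testing \eqref{lag} with $\phi$ supported inside $Q$ gives the last of the
identities
\[
\pa_2X=b,\qquad \pa_2a=\pa_1b,\qquad
\pa_2(\sigma a^\perp)=X_{tt}+\pa_1(\sigma b^\perp).
\]
Hence $X$, $a$ and $\sigma a^\perp$ lie in $\cC^{m+1}$. It remains to recover
$b$ and $q$ from them.

Since $a^\perp\cdot b=\det\nabla X=1$, we have $a\ne0$ and
\[
b=\gamma a+\frac{a^\perp}{|a|^2},\qquad \gamma=\frac{a\cdot b}{|a|^2}.
\]
The matrix $M=\nabla_Xv$ satisfies $Ma=a_t$ and $Mb=b_t$. It has trace zero, so
$a^\perp\cdot Ma^\perp=-a\cdot Ma$. As $\sigma=M+M^*-q\,\I$, we get
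\begin{align*}
a^\perp\cdot\sigma a^\perp&=-2\,a\cdot a_t-q\,|a|^2,\\
a\cdot\sigma a^\perp&=|a|^2\,a\cdot(M+M^*)(b-\gamma a)
=|a|^2\bigl(\pa_t(a\cdot b)-\gamma\,\pa_t|a|^2\bigr)=|a|^4\gamma_t .
\end{align*}
So $q,\gamma_t\in\cC^{m+1}$. The function $\gamma|_{t=0}$ is smooth, because
$X(\cdot,0)=\id$. Therefore $\gamma$, and then $b$, lie in $\cC^{m+1}$. This
completes the induction. Thus $X$, $v=X_t$ and $q$ are $C^\infty$ on
$Q\times[-1,1]$.
\end{proof}

\section{Choosing the normal velocity at the splash}\label{secvel}

\begin{lemma}\label{force}
There is $f\in C^\infty(\Ob\times\T)$, vanishing for $|t|\le1$, such that
$w_0=w[\id,f]$ satisfies $w_0(x_\pm,0)\cdot n(x_\pm)>0$.
\end{lemma}

\begin{proof}
For a real field $f_0\in L^2$, let $Rf_0$ be the velocity that solves
\eqref{mode} with $\la=1$ and data $(f_0,0,0)$. By (S), $R:L^2\to H^2$ is
bounded, so $R$ is compact on $L^2$. It is self-adjoint, since the bilinear
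form in \eqref{mode} is symmetric on divergence-free fields. By repeated use of
(S), its eigenfunctions with nonzero eigenvalue are smooth on $\Ob$, and so are
their pressures.

We first find a field with the required signs in the range of $R$. Choose
$\psi\in C^\infty(\Ob)$ with $\nabla^\perp\psi\cdot n>0$ at $x_+$ and $x_-$;
this is possible because they are distinct points of $\Ob$. Let
$\delta\in C^\infty(\Ob)$ satisfy $\delta=0$ and $\nabla\delta=n$ on $\pa\Om$.
For $\beta\in C^\infty(\Ob)$ put
\[
U=\nabla^\perp\bigl(\psi+\tfrac12\beta\delta^2\bigr).
\]
On $\pa\Om$ the term with $\beta$ does not change $U$, and it adds
$\beta\,n^\perp\otimes n$ to $\nabla U$. Thus it adds $\beta$ to
$n^\perp\cdot(\nabla U+(\nabla U)^*)n$, and we choose $\beta$ so that this
quantity vanishes. Take a smooth $r_U$ equal to
$n\cdot(\nabla U+(\nabla U)^*)n$ on $\pa\Om$. Then $\sigma(U,r_U)n=0$, so
$U=Rf_0$ with $f_0=U-\Delta U+\nabla r_U$.

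Expand $f_0$ in an orthonormal basis of eigenfunctions of $R$, and apply $R$.
The resulting series converges to $U$ in $H^2$, hence uniformly. So there are
finitely many smooth fields $e_j$ and real numbers $\mu_j$ with
$e_j=R(\mu_je_j)$ and $\sum_je_j\cdot n>0$ at $x_\pm$. Set
\[
w_0=\sum_j\kappa^{-\mu_j}e_j,\qquad
f=\sum_j\bigl((\pa_t+\mu_j)\kappa^{-\mu_j}\bigr)e_j .
\]
With the corresponding combination of pressures, $w_0$ solves \eqref{per} for
$X=\id$. For $|t|\le1$ we have $\kappa^{-\mu_j}=e^{-\mu_jt}$, so $f=0$ there
and $w_0(\cdot,0)=\sum_je_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ from Lemma \ref{force} and $\ep>0$ small. Propositions \ref{exist} and
\ref{smooth} give a $C^\infty$ solution of \eqref{lag} on $\Ob\times[-1,1]$.
Since $w\to w_0$ uniformly as $\ep\to0$, we may assume that
\begin{equation}\label{sign}
v(x_\pm,0)\cdot n(x_\pm)>0 .
\end{equation}
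By Section \ref{seceq}, it remains to show that $X(\cdot,t)$ is injective on
$\Ob$ for all $t<0$ close to $0$.

Suppose not. Then $X(x_j,t_j)=X(x_j',t_j)$ for some points $x_j\ne x_j'$ and
some negative times $t_j\to0$. Along a subsequence, $x_j\to x$ and
$x_j'\to x'$ in $\Ob$, and $\id(x)=\id(x')$. The map
$(x,t)\mapsto(X(x,t),t)$ is smooth up to the boundary and has Jacobian $1$, so
it is locally injective. Hence $x\ne x'$, and we may assume $x=x_+$ and
$x'=x_-$.

In a small disc around the double point, let $d$ be the signed distance to the
boundary arc through $x_+$, with $\nabla d=n(x_+)$ at the double point. The
water adjacent to $x_+$ fills $\{d<0\}$. So the water adjacent to $x_-$ lies in
$\{d\ge0\}$, and $n(x_-)=-n(x_+)$. By \eqref{sign}, $\pa_t(d\circ X)$ is
positive near $(x_+,0)$ and negative near $(x_-,0)$. Since $t_j<0$, for large
$j$ we find
\[
d(X(x_j,t_j))<d(x_j)\le0\le d(x_j')<d(X(x_j',t_j)),
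\]
which is a contradiction.
\end{proof}

\begin{rem}\label{other}
Let $\Phi$ be a smooth immersion into $\R^2$ of a closed disc $\overline D$,
injective on $D$. The points that share their image with another point form a
compact set $K\subset\pa D$; assume $K\ne\pa D$. The proof applies to
$\Om=\Phi(D)$, with $\Ob$ identified with $\overline D$, after three changes.
The Dirichlet problem on $\Om$ is now a smooth uniformly elliptic problem in
divergence form on $D$. In Lemma \ref{force} we need
$\nabla^\perp\psi\cdot n>0$ on $K$; this only prescribes the sign of the
tangential derivative of $\psi$ on $K$, which is possible since $K\ne\pa D$.
In the last proof, $x_\pm$ stand for whichever pair of points of $K$ arises in
the limit. Thus smooth viscous waves can also end in simultaneous splashes at
several points, or in a contact along an arc (a splat).
\end{rem}

\end{document}
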